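# De Sitter decay into black holes without exponential suppression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponent that suppresses black hole pair creation in de Sitter space normally diverges as $\Lambda\to0$. Carr, Nicolini and Tzikas proposed that short-scale corrections to gravity remove this suppression, but their own rate formula retains it. We prove that it does disappear in Einsteinian cubic gravity and in an infinite family of its four-dimensional polynomial extensions. For every sufficiently small $\Lambda>0$, these theories have a smooth neutral lukewarm instanton. Its semiclassical rate tends to a nonzero constant, equal to $\exp(-2\pi\ell^2/L_{\rm P}^2)$ for a cubic term of length scale $\ell$. The construction extends to black holes with a nonlinear magnetic field. If they survive, an order-of-magnitude count shows that these can supply the dark matter, with masses near the inflationary Hubble scale. The actions are treated as exact, and stability is not established.

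## 1 Introduction

Short-distance corrections to general relativity are hard to test, because they matter only at enormous curvatures. Black hole pair creation is a possible exception, since it can involve very small horizons even when the background is almost flat. The question is whether its rate can be appreciable for a small cosmological constant.

In the no-boundary proposal [1], the wavefunction is approximated by $\Psi\approx e^{-I}$, with $I$ the action of an instanton. In Planck units, Einstein gravity creates neutral Nariai black holes at the rate $e^{-\pi/\Lambda}$ [2, 3]. Charge allows smaller, lukewarm black holes, which have the temperature of the cosmological horizon [4, 5]. However, a small object of mass $M$ still costs the Boltzmann factor $e^{-2\pi M/H}$, where $H$ is the Hubble rate [6, 7]. Later work has included a Gauss–Bonnet term [8], four-derivative corrections [9], quantum effects near the Nariai limit [10] and vortices [11]. In each case the exponent diverges as $\Lambda\to0$ at fixed charge and couplings.

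Building on [12], Carr, Nicolini and Tzikas [13] argued that neutral lukewarm instantons of regular black holes escape this conclusion. They proposed that a rate $\Gamma\sim10^{-12}$ would explain dark matter. Their Eq. (9) does not give such a rate. Let $r_3$ be the cosmological horizon, $M$ the mass inside it, and $x=r_3^2/r_{\rm dS}^2=1-2M/r_3$. Their formula then reads

$$\ln\Gamma=\pi r_{\rm dS}^2\,\frac{(6x-1)(x-1)}{3x-1}\simeq-5\pi M r_{\rm dS}.\tag{1}$$

For their values $M\sim1$ and $r_{\rm dS}\sim10^9$, this is about $-10^{10}$. The obstruction is the minimum mass of their black holes.

Our first point is that the proposed effect does occur in theories with no minimum mass. In Einsteinian cubic gravity [14–16] and its generalized quasi-topological extensions [17, 18], the mass and temperature of a small black hole vanish together. Bueno and Cano derived the horizon relations and entropy, constructed asymptotically flat solutions numerically, and suggested these objects as dark matter [16, 17]. Horizon relations are only necessary conditions. An instanton requires a solution of a degenerate nonlinear equation that is smooth at two horizons simultaneously. We prove that this solution exists and that its exponent stays bounded as $\Lambda\to0$. To our knowledge, these instantons have not been constructed before.

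Secondly, the proof allows a nonlinear magnetic field. This gives the black holes a conserved charge and a mass that can be far below the Planck mass, so that inflation can produce them in significant numbers.

In summary, we establish the unsuppressed decay envisaged in [13] for a class of covariant actions, within the same saddle point framework. We do not recover dark matter made of Planck-mass remnants.

## 2 Results

As in [3, 5, 13], the rate is

$$\Gamma=\exp[-2(I_{\rm obj}-I_{\rm bg})],\tag{2}$$

where $I$ is half the action of a smooth compact solution. We take

$$2I=-\int d^4x\sqrt g\left[\frac1{16\pi}\Big(R-2\Lambda+\sum_{n\ge3}\lambda_n\mathcal R_n\Big)+\mathcal L_{\rm m}\right].\tag{3}$$

The sum is finite. The $\mathcal R_n$ are the generalized quasi-topological densities, polynomials of order $n$ in the Riemann tensor, normalized as in [17]. In particular,

$$-6\mathcal R_3=12R_a{}^c{}_b{}^dR_c{}^e{}_d{}^fR_e{}^a{}_f{}^b+R_{ab}^{cd}R_{cd}^{ef}R_{ef}^{ab}-12R_{abcd}R^{ac}R^{bd}+8R_a^bR_b^cR_c^a .$$

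The couplings enter through

$$p(u)=\sum_n\lambda_nu^{n-3},\qquad P_k(u)=\int_0^ut^{k-1}p(t)\,dt,\qquad A(u)=1-2P_2(u).$$

We assume that

$$A\text{ has a first positive zero }u_0,\quad\text{and}\quad p>0\text{ on }[0,u_0].\tag{4}$$

This includes every theory with $\lambda_3>0$ and all $\lambda_n\ge0$.

The metric is

$$ds^2=f\,d\tau^2+f^{-1}dr^2+r^2d\Omega^2 .$$

Matter is either absent or a monopole field $q\sin\theta\,d\theta\wedge d\phi$ in nonlinear electrodynamics. This field solves its own equations and has $\mathcal L_{\rm m}=T^\tau_\tau=T^r_r=-\rho(r)$. We assume that $\rho$ is smooth for $r>0$, with $\rho\ge0$ and $\rho'\le0$. We write $\nu=8\pi r^2\rho$, and the cumulative mass obeys $2m'=\nu$. Define

$$\psi=\frac{1-f}{r^2},\qquad u=\frac{f'}r,\qquad w=u+2\psi=-r\psi',$$

$$K(\psi,u)=\psi A(u)-P_3(u),\qquad \mu(r)=\frac{2m(r)}{r^3}+\frac\Lambda3 .$$

We use two published facts. First, on this metric the gravitational Lagrangian is a total derivative (Eq. (19) of [18], with $D=4$ and our normalization):

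$$r^2\Big(R-2\Lambda+\sum\lambda_n\mathcal R_n\Big)=\mathcal F',\qquad \mathcal F=r^3\Big(2K-uA+4\psi uP_1-\frac{2\Lambda}3\Big).\tag{5}$$

Second, the field equations reduce to

$$f\,w\,p(u)\,u'=r\,[\mu(r)-K(\psi,u)].\tag{6}$$

This is Eq. (3) of [17], established at all orders in [18], with $\Lambda$ included and the mass replaced by $m(r)$. The replacement is valid because $T^\tau_\tau=T^r_r$, and the angular equations follow from the Bianchi identity.

Since

$$K_\psi=A,\qquad K_u=-u\,w\,p,\tag{7}$$

$K$ increases with $u$ on $[-2\psi,0]$ and decreases for $u\ge0$, as long as $p>0$. Differentiating (6) gives

$$f\left(\frac{w\,p\,u'}r\right)'=\frac Jr,\qquad J=r\mu'+wA.\tag{8}$$

Empty de Sitter space has $\psi=H^2$ and $w=0$. Here $H^2$ is the small root of $h(H^2)=\Lambda/3$, where $h(\psi)=K(\psi,-2\psi)=\psi+O(\psi^3)$. Our small parameter is

$$\varepsilon=H^2+\sup\nu .$$

Constants in estimates involving $\varepsilon$, $H$ and the mass depend only on $p$.

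**Horizon data.** At a smooth horizon, (6) and (8) require $K=\mu$ and $J=0$, with $\psi=1/r^2$. Equivalently,

$$2m=\Phi(r,u)\equiv rA-r^3P_3-\frac{\Lambda r^3}3,\qquad A=r^2(uA+3P_3+\Lambda)+\nu.\tag{9}$$

Subscripts 2 and 3 denote the black hole and cosmological horizons. The lukewarm condition is $r_2u_2=-r_3u_3=2\kappa$, so we set

$$r_3=\frac xH,\qquad\kappa=kH,\qquad r_2=\frac{2kH}{u_2},\qquad u_3=-\frac{2kH^2}x .$$

We must solve the second equation of (9) at both horizons, together with

$$\Phi(r_3,u_3)-\Phi(r_2,u_2)=\int_{r_2}^{r_3}\nu\,dr .$$

Multiply the last equation by $H$. In a fixed neighborhood of $(u_2,x,k)=(u_0,1,1)$, the three equations become

$$\big(A(u_2),\ 1+2kx-3x^2,\ x-x^3\big)=O(\varepsilon),$$

with a continuous right side. The left side vanishes at $(u_0,1,1)$ and has an invertible Jacobian there. Composing its local inverse with the right side maps a ball of radius $O(\varepsilon)$ into itself. Brouwer's theorem therefore gives a solution with

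$$u_2=u_0+O(\varepsilon),\qquad x=1+O(\varepsilon),\qquad k=1+O(\varepsilon).\tag{10}$$

We fix the integration constant in $m$ by $2m(r_2)=\Phi(r_2,u_2)$.

These data satisfy

$$0<u_2<u_0,\qquad-2\psi_3<u_3<0,\qquad \mu'<0\ \text{ and }\ 0<\mu<r^{-2}\ \text{ on }[r_2,r_3].\tag{11}$$

To see this, note that (9) gives $A(u_2)>0$, since $P_3(u_0)>0$. Thus $u_2<u_0$, and $J=0$ gives $\mu'(r_2)<0$. The function $-r^4\mu'=6m-r\nu$ has derivative $-8\pi r^3\rho'\ge0$. Hence $\mu'<0$ and $m>0$ throughout, and $J=0$ at $r_3$ gives $w_3>0$.

Next, $2m(r_2)/r_2\le A(u_2)=O(\varepsilon)$, so $m/r=O(\varepsilon)$ on the whole interval. The function $r-r^3\mu$ is therefore positive for $\Lambda r^2\le2$. It decreases for $\Lambda r^2\ge2$, and it is positive at $r_3$ because $\mu(r_3)=K(\psi_3,u_3)<K(\psi_3,0)=\psi_3$. This proves (11).

**The solution between the horizons.** We use a shooting argument, the analytic counterpart of the numerical procedure in [16, 17].

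Choose $\delta_0>0$ so that $p>0$ on $[-\delta_0,u_0+\delta_0]$ and $A\ge3/4$ on $[-\delta_0,0]$. Outside the first interval, temporarily replace $p$ by a smooth positive function for which $A\ge1/2$ when $u\le0$. We will show that the solution never meets this modification.

Call a solution *admissible* as long as $r<r_3$, $f>0$ and $w>0$. Then (6) and $f'=ru$ form a regular system, and $\psi$ strictly decreases. We need three observations, whose constants may depend on the horizon data.

(a) If $\psi\ge0$ and $u\ge u_0$, then $K<0<\mu$, so $u'>0$.

(b) There is a $\delta>0$ such that $u'\le-1$ whenever $0<f\le\delta$ and $|u|\le\delta$. Indeed, as $(f,u)\to0$ we have $K\to r^{-2}>\mu$ and $wp\to2p(0)/r^2>0$, uniformly in $r$. Consequently, if $f(r_1)\le\delta$ and $u(r_1)\le0$, then $u\le-\min(\delta,r-r_1)$ afterwards. The function $f$ decreases, and admissibility ends within a distance that tends to zero with $f(r_1)$.

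(c) Put $z=w^2/2$ and $D=\mu-h(\psi)$. Since $w'=u'-2w/r$ and $K-h=O(w^2)$,

$$z'=\frac{r(\mu-K)}{fp}-\frac{4z}r=\frac{rD}{fp}+O(z)\tag{12}$$

on compact sets with $f>0$. This equation is continuous at $w=0$. Near a zero $r_*$ of $w$ we have $D'=\mu'+h'w/r<0$.

Suppose that $z\ge0$ to the left of $r_*$. Then $D(r_*)<0$. Otherwise $D>0$ just to the left, so $(e^{Cr}z)'>0$ there for large $C$, which forces $z<0$. In the same way, $z\ge0$ to the right of $r_*$ implies $D(r_*)>0$.

Now fix a small $\eta>0$ and impose

$$f(r_2)=\eta,\qquad u(r_2)=a\in[0,u_0].$$

Say that $a$ *overshoots* if its solution, while admissible, has $\psi<\psi_3$ or $u>u_0$ somewhere. This is an open condition. By (a), $u_0$ overshoots. By (b), $0$ does not, since its solution ends near $r_2$ with $f\le\eta$ and $u\le0$.

The infimum $a_*$ of the overshooting values therefore does not overshoot, but is a limit of values that do. On its maximal admissible interval $[r_2,r_*)$, its solution has $\psi>\psi_3$ and $-2/r^2<u<u_0$. In particular, $f$ has a limit $f_*$ at $r_*$. We claim that $r_*=r_3$. Suppose instead that $r_*<r_3$.

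If $f_*=0$, there are points arbitrarily close to $r_*$ with $f$ small and $u<0$. Solutions with $a$ near $a_*$ reach such a point without overshooting. By (b), they end shortly afterwards with $f$ small and $u\le0$. Since $r_*<r_3$, they never overshoot, which is a contradiction.

If $f_*>0$, then $z'$ is bounded, and maximality forces $z\to0$. By (c), $D(r_*)<0$, so

$$h(\psi(r_*))>\mu(r_*)>\mu(r_3)=K(\psi_3,u_3)>h(\psi_3).$$

Hence $\psi(r_*)>\psi_3$ strictly. Near this endpoint, (12) bounds $z'$ above by a negative constant. Nearby solutions therefore reach $w=0$ with $\psi>\psi_3$ and $u<0$, and again do not overshoot. This proves the claim.

We have obtained admissible solutions on $[r_2,r_3)$ with

$$0<f_\eta\le\min\Big\{\eta+\tfrac12u_0(r^2-r_2^2),\ 1-r^2/r_3^2\Big\}.$$

They are uniformly Lipschitz. As $\eta\to0$, a subsequence converges uniformly to a function $f$ that vanishes at both endpoints.

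Suppose that $f(r_*)=0$ at an interior point. The $f_\eta$ survive up to $r_3$, so (b) implies $u_\eta>0$ at every point of $[r_2,r_*]$ where $f_\eta$ is below a fixed small threshold. Following $f_\eta$ backwards from $r_*$, we find that it is increasing on this whole interval and tends to zero uniformly there. By the mean value theorem, $u_\eta$ becomes arbitrarily small somewhere in the first half of the interval. Then (b) makes it negative before $r_*$, a contradiction.

Thus $f>0$ in the interior. By (12), the $z_\eta'$ are uniformly bounded on compact subintervals. A further subsequence converges to a solution of the system for $(f,z)$, with $z\ge0$. An interior zero of $z$ would violate one of the two conclusions of (c). Hence $w>0$, and $f$ is a smooth solution of (6) on $(r_2,r_3)$.

**Smoothness at the horizons.** The bounded function $u$ has a limit $\bar u$ as $r\to r_i$. Otherwise it would cross some value $v>-2\psi_i$ with $K(\psi_i,v)\ne\mu(r_i)$ in both directions, arbitrarily close to $r_i$. This is impossible, because (6) fixes the sign of $u'$ at these crossings.

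The limit obeys $K(\psi_i,\bar u)=\mu(r_i)$. If it did not, $u'$ would have a fixed sign and magnitude at least $c/f\ge c'/|r-r_i|$, which is not integrable. Positivity of $f$ gives $\bar u\ge0$ at $r_2$ and $\bar u\le0$ at $r_3$. The monotonicity in (7) now gives $\bar u=u_i$.

Therefore $f$ has simple zeros, $w$ has positive limits, and $J$ vanishes at both horizons. Put $y=|r-r_i|$. Since $J$ is bounded, (8) gives $u'=O(|\ln y|)$. Since $J$ is a smooth function of $(r,f,u)$, it follows that $J=O(y|\ln y|)$. Then $J/f$ is integrable, and (8) shows that $u$ is $C^1$ up to the endpoint. If $u$ is $C^j$ with $j\ge1$, then $J/f$ is $C^{j-1}$, and (8) makes $u$ of class $C^{j+1}$. By induction, $f$ is smooth on $[r_2,r_3]$.

It remains to remove the modification of $p$. We know that $u\le u_0$. The minimum of $u$ is either $u_3=O(H^2)$ or a negative value at an interior critical point. At such a point $K=\mu$, and the inequalities $P_3<0$ and $A\ge1/2$ give

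$$\psi\le2\mu=O(\varepsilon)\,(r^{-2}+1).$$

On the other hand, $f\le u_0r^2/2$ gives $\psi\ge r^{-2}-u_0/2$. For small $\varepsilon$ these force $r^{-2}\le u_0$. Hence $\psi=O(\varepsilon)$ and $u>-2\psi>-\delta_0$, so $f$ solves the original theory.

Since $f'(r_2)=-f'(r_3)=2\kappa$, giving $\tau$ the period $\beta=2\pi/\kappa$ produces a smooth metric on $S^2\times S^2$.

**The rate.** At a horizon, (5) and (9) give

$$\mathcal F=4m-\frac{f'S}\pi,\qquad S(r,u)=\pi r^2A(u)-4\pi P_1(u).\tag{13}$$

This $S$ is the Wald entropy of [17], without the constant added there. The action is

$$2I_{\rm lw}=\Big[-\frac\beta4\mathcal F+\beta m\Big]_{r_2}^{r_3}=-(S_2+S_3).$$

For de Sitter space, the same calculation gives $2I_{\rm bg}=-S_{\rm dS}$, with $S_{\rm dS}=S(1/H,-2H^2)$. Thus, exactly,

$$\Gamma_{\rm lw}=\exp(S_2+S_3-S_{\rm dS}).\tag{14}$$

Let $M=m(r_3)$, so that $MH=O(\varepsilon)$. From $J=0$ we have $w_3=O(MH^3)$. Equation (7) then gives

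$$h(\psi_3)-h(H^2)=2M\psi_3^{3/2}+O(M^2H^8),$$

and hence $\psi_3=H^2[1+O(MH)]$.

The function $\sigma(\psi)=S(\psi^{-1/2},-2\psi)$ satisfies $\sigma'=-\pi h'/\psi^2$. Also, $\partial_uS=-2\pi p\,(r^2u+2)$ gives $S_3=\sigma(\psi_3)+O(M^2H^4)$. Therefore

$$S_{\rm dS}-S_3=\frac{2\pi M}H+O(M^2).$$

At the black hole horizon, (10) gives

$$S_2=-B_0+O(\varepsilon),\qquad B_0=4\pi\int_0^{u_0}p(u)\,du>0.$$

Moreover, $M=E+O(\varepsilon H)$, where $E=4\pi\int_0^{r_3}\rho r^2dr$ is the energy of the field.

In vacuum we can keep the next order. There $r_2=(2H/u_0)[1+O(H^2)]$, and (9) gives

$$M=P_3(u_0)r_2^3+O(H^5),\qquad A(u_2)=3P_3(u_0)r_2^2+O(H^4).$$

Using $A'=-2up$, we obtain $S_2=-B_0+6\pi P_3(u_0)r_2^2/u_0+O(H^4)$. Substituting these expansions in (14) completes the proof of our main result.

**Theorem.** *Suppose that the couplings satisfy (4), and that $\rho$ is smooth, non-negative and non-increasing. For $\Lambda>0$ and $\varepsilon$ below a threshold depending only on $p$, the action (3) has a smooth lukewarm instanton on $S^2\times S^2$. Its rate is (14), and*

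$$-\ln\Gamma_{\rm lw}=B_0+\frac{2\pi E}H+O(\varepsilon+E^2).\tag{15}$$

*In vacuum, with $\gamma=8P_3(u_0)/u_0^3$,*

$$M=\gamma H^3+O(H^5),\qquad-\ln\Gamma_{\rm lw}=B_0-\pi\gamma H^2+O(H^4).\tag{16}$$

*In particular, the neutral rate tends to $e^{-B_0}>0$ as $\Lambda\to0$.*

For Einsteinian cubic gravity, write $p=\lambda_3=\ell^4/4$. Then $u_0=2/\ell^2$ and $r_2\simeq\ell^2H$, and the neutral rate is

$$\Gamma_{\rm lw}=\exp\Big[-2\pi\ell^2+\frac{2\pi}3\ell^4H^2+O(H^4)\Big].\tag{17}$$

## 3 Discussion

The suppression disappears because the lukewarm mass falls as $H^3$, faster than the temperature. At $H=10^{-9}$, the Nariai exponent is about $10^{18}$ and the exponent in (1) is about $10^{10}$. With $\ell\simeq2.1L_{\rm P}$, Eq. (17) gives $\Gamma_{\rm lw}\simeq10^{-12}$, the value sought in [13].

The constant $B_0$ is the one that Bueno and Cano add to make the entropy vanish at zero mass [17]. It enters the rate because the instanton has one more horizon than the background. A Gauss–Bonnet term in (3) would multiply $\Gamma_{\rm lw}$ by a factor independent of $\Lambda$, as Parikh observed for the Nariai instanton [8]. The boundedness of the exponent is therefore independent of this term, although its limiting value is not. With the choice made in [17], the rate tends to one.

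The neutral black holes are too light to be dark matter. Consider instead a hidden Born–Infeld field [19], with

$$\rho=\frac{q^2}{4\pi r_0^4}\Big(\sqrt{1+r_0^4/r^4}-1\Big).$$

It has $\nu\le2q^2/r_0^2$ and total energy $M_0\simeq1.236\,q^2/r_0$, so the theorem applies for $r_0\gg q$. In the cubic theory with $r_0H\ll1$, Eq. (15) becomes

$$-\ln\Gamma_{\rm lw}\simeq2\pi\ell^2+\frac{2\pi M_0}H-\pi q^2 .$$

The abundance that follows is an estimate and is not part of the theorem. It rests on three hypotheses:

1. During inflation at constant $H$, production occurs at the rate $\Gamma_{\rm lw}H^4$ per unit volume, following the counting of [3].
2. The expansion is matter-like until reheating at temperature $T_{\rm rh}$, and adiabatic afterwards.
3. There are no lighter particles with the hidden charge, and each black hole survives with mass $M_0$.

Inflation then ends with number density $n=\Gamma_{\rm lw}H^3/3$, and the present ratio of mass density to entropy density is

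$$\frac{M_0n}s\simeq\frac{2\pi}3\,\Gamma_{\rm lw}M_0HT_{\rm rh}.$$

Dark matter requires this to be $0.44\ {\rm eV}\simeq3.6\times10^{-29}$. For example, take $H=10^{-6}$, $T_{\rm rh}=10^{-4}$, $q^2=0.1$ and $M_0=2H$, for which $\varepsilon\sim10^{-10}$. The required rate is about $10^{-13}$, which is obtained for $\ell\simeq1.7L_{\rm P}$. The present Hubble volume would contain about $5\times10^{65}$ black holes of mass $2\times10^{13}$ GeV. This is the mass scale familiar from gravitational particle production [20]. For a Planck mass, the second term in (15) restores the Boltzmann suppression.

We emphasize the limits of the result. For $\ell\sim L_{\rm P}$ the horizon radius is far below the Planck length, so the instanton lies outside the regime in which (3) is a controlled effective action. Treated as an exact theory, Einsteinian cubic gravity has unstable black hole perturbations [21, 22], and the effective field theory resolution [23] does not cover our solutions. The third hypothesis is therefore a substantial assumption. We have also not computed the negative modes or the one-loop prefactor, and a quantum shift of the mass much larger than $H$ would suppress the rate again.

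What is proved is that, in four-dimensional polynomial gravity with fixed couplings, smooth black hole instantons exist whose decay exponent remains finite as the cosmological constant tends to zero.

## References

1. J. B. Hartle and S. W. Hawking, Phys. Rev. D **28**, 2960 (1983).
2. P. Ginsparg and M. J. Perry, Nucl. Phys. B **222**, 245 (1983).
3. R. Bousso and S. W. Hawking, Phys. Rev. D **52**, 5659 (1995); **54**, 6312 (1996).
4. F. Mellor and I. Moss, Phys. Lett. B **222**, 361 (1989).
5. R. B. Mann and S. F. Ross, Phys. Rev. D **52**, 2254 (1995).
6. K. D. Olum, P. Upadhyay and A. Vilenkin, arXiv:2105.00457.
7. E. K. Morvan, J. P. van der Schaar and M. R. Visser, arXiv:2203.06155.
8. M. Parikh, arXiv:0909.3307.
9. Y.-P. Wang, L. Ma and Y. Pang, arXiv:2209.00772.
10. X. Shi, G. J. Turiaci and C.-H. Wu, arXiv:2605.03015.
11. A. Gomberoff, C. Henríquez-Baez and A. Vera, arXiv:2606.23624.
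12. R. B. Mann and P. Nicolini, Phys. Rev. D **84**, 064014 (2011).
13. B. Carr, P. Nicolini and A. G. Tzikas, arXiv:2507.15795.
14. P. Bueno and P. A. Cano, Phys. Rev. D **94**, 104005 (2016).
15. R. A. Hennigar and R. B. Mann, arXiv:1610.06675.
16. P. Bueno and P. A. Cano, arXiv:1610.08019.
17. P. Bueno and P. A. Cano, arXiv:1704.02967.
18. P. Bueno, P. A. Cano and R. A. Hennigar, arXiv:1909.07983.
19. M. Born and L. Infeld, Proc. R. Soc. A **144**, 425 (1934).
20. D. J. H. Chung, E. W. Kolb and A. Riotto, Phys. Rev. D **59**, 023501 (1999).
21. A. De Felice and S. Tsujikawa, arXiv:2305.07217.
22. J. Beltrán Jiménez and A. Jiménez-Cano, arXiv:2306.07095.
23. P. Bueno, P. A. Cano and R. A. Hennigar, arXiv:2306.02924.
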